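\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,framed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pmo}{\{-1,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dhard}{\delta_{\mathrm{hard}}}
\newcommand{\dfail}{\delta_{\mathrm{fail}}}
\newcommand{\Acl}{A_{\mathrm{cluster}}}
\newcommand{\Asi}{A_{\mathrm{single}}}

\title{A short proof of average-case population recovery\\ in the presence of insertions and deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{population recovery with insertions and deletions}, the goal is to learn a distribution over $s$ unknown $n$-bit strings from samples that have passed through an insertion/deletion channel. Ban, Chen, Servedio and Sinha showed that for almost all supports, and for $s$ up to $\exp(\Theta(n^{1/3}))$, this takes $\poly(n,s,1/\eps)$ time and $\poly(s,1/\eps,\exp(\log^{1/3}n))$ samples. Their proof combines a block-counting test for clustering the samples with the trace reconstruction theorem of Holden, Pemantle, Peres and Zhai.

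We give a short proof of the full theorem that uses no earlier result about traces. Clustering is done by a single quadratic form. The same test then gives a direct proof of the single-string theorem, with one alignment step and a generating function evaluated at one real point.
\end{abstract}

\section{Introduction}

\noindent{\bf Background: Recovering one string from its traces.}
A \emph{trace} of a string $x$ is obtained by inserting random bits into $x$ and deleting bits at random, both at constant rates. The \emph{trace reconstruction} problem asks how many independent traces determine $x$. For worst-case strings, \cite{DOS17,NP17} showed that $\exp(O(n^{1/3}))$ traces suffice. For the deletion channel this was improved by \cite{Cha21}, and a quasipolynomial bound is now known \cite{BVW26}.

Random strings are much easier. Following \cite{HMPW08,PZ17}, it was shown in \cite{HPPZ20} that $\exp(O(\log^{1/3}n))$ traces suffice at all constant rates. That proof is long. It aligns each trace twice, first coarsely and then at a specially chosen anchor, and ends with a complex-analytic argument for randomly shifted traces. The better bound $\exp(\tilde O(\log^{1/5}n))$ of \cite{Rub23} builds on the same two alignments.

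\medskip
\noindent{\bf From one string to many: Population recovery.}
Now let each trace come from a fresh draw from an unknown distribution over $s$ strings. For worst-case supports, $n^{\Omega(s)}$ traces are needed over a wide range of $s$ \cite{BCFSS19}; see \cite{Nar21} for upper bounds. Ban, Chen, Servedio and Sinha \cite{BCSS19} proved that for random supports the dependence on $s$ is polynomial. Their theorem is the subject of this paper.

\subsection{Our result: A short proof of the average-case theorem}

We write bits as signs. The channel $\calC_{q,q'}$ is defined in Section~\ref{sec:prelim}.

\begin{theorem}[\cite{BCSS19}]\label{thm:main}
For all constants $q,q'\in[0,1)$ there are a constant $c>0$ and an algorithm $A$ as follows. Let $s\ge1$ and $\eps,\dhard,\dfail\in(0,1)$ satisfy
\[
s,\ 1/\eps,\ 1/\dhard,\ 1/\dfail\ \le\ \exp(cn^{1/3}).
\]
For all but a $\dhard$ fraction of lists $(x^1,\dots,x^s)$ of strings in $\pmo^n$, and for every distribution $\calD$ supported on the list, algorithm $A$, given these parameters and access to $\calC_{q,q'}(\calD)$, outputs with probability at least $1-\dfail$ a distribution within total variation distance $\eps$ of $\calD$. It uses
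\[
\poly\big(s,\,1/\eps,\,\exp(\log^{1/3}n),\,\exp(\log^{1/3}(1/\dhard)),\,\log(1/\dfail)\big)
\]
traces and runs in time $\poly(n,s,1/\eps,1/\dhard,\log(1/\dfail))$.
\end{theorem}

\noindent{\bf Discussion.}
The constant $c$ is the one hidden in the bounds $\exp(\Theta(n^{1/3}))$ of \cite{BCSS19}, where it is also taken sufficiently small. The only other proof we know is the original one, which has three ingredients. The first is the theorem of \cite{HPPZ20}, with a failure rate that has to be read off from its proof. The second is a reduction that lowers this failure rate. The third is a clustering test, analyzed over several pages through the Berry--Esseen theorem and a lemma on how blocks of two traces overlap.

Section~\ref{sec:cluster} replaces the third ingredient with a half-page argument. Section~\ref{sec:single} replaces the first two with three short lemmas. A reader who grants single-string reconstruction, as \cite{BCSS19} do, needs only Sections~\ref{sec:cluster} and~\ref{sec:final}. Besides standard concentration bounds, our one outside ingredient is an inequality for power series on a real interval \cite{BEK99}.

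\subsection{Our techniques}

To compare traces $y$ and $y'$, we add up $y_iy'_j$ over all $|i-j|\le n^{2/3}$. Once the insertion and deletion positions are fixed, this is a quadratic form in independent signs. Its mean counts the source bits that the traces share within the band, and the Hanson--Wright inequality says that it is close to its mean. No blocks are needed.

To reconstruct one string, suppose that we know its first $k$ bits and want the next. We scan a trace and stop at the first place that looks like the end of the last $m$ known bits, where $m$ is logarithmic. Two observations keep the analysis short.
\begin{itemize}
\item We can stop too late only if the true place is rejected. If we stop too early, then each piece of the trace was matched with source bits that the channel had not yet read. These bits are independent of the piece, so a union bound rules this out.
\item Precision $Km^{2/3}$ is enough. We measure the effect of the next bit by a generating function at a \emph{real} point $1-\Theta(m^{-1/3})$, where different stopping places contribute with the same sign and cannot cancel. The effect is at least $\exp(-O(Km^{1/3}))$, while the alignment fails with probability $\exp(-\Omega(K^2m^{1/3}))$. For a large constant $K$ the effect dominates, so no second alignment is needed.
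\end{itemize}

Much of the framework is borrowed. The plan of clustering, reconstructing and counting is from \cite{BCSS19}, as are the scale $n^{2/3}$ and the use of random padding followed by a vote. Tests based on block sums also appear in \cite{KMMP19,HPPZ20}. Recovering one bit at a time from aligned traces is the method of \cite{HMPW08,PZ17,HPPZ20}. The generating function is that of \cite{DOS17,NP17}, and lower bounds at real points have been used for traces in \cite{CDLSS21,Cha21}. The closest precedent for our alignment is the coding theorem of Jeong and Pernice \cite{JP26}, who also cut the source into constant-length chunks and optimize over partitions of the trace. To our knowledge, the quadratic test and the way the two observations above remove the second alignment are new.

\section{Preliminaries}\label{sec:prelim}

Fix a deletion rate $q$ and an insertion rate $q'$ in $[0,1)$, and put $p=1-q$ and $\alpha=p/(1-q')$. Implied constants depend only on $q$ and $q'$, and logarithms are natural.

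The channel $\calC=\calC_{q,q'}$ repeats the following \emph{step} until it has consumed all of its input $x$. With probability $q'$ it generates a fresh uniform sign, and otherwise it consumes the next bit of $x$. It then appends this symbol to the trace with probability $p$. This is the channel of \cite{BCSS19}, since a geometric number of signs is inserted before each bit. A draw from $\calC(\calD)$ is a trace of a draw from $\calD$. For a trace $y$ we set $y_j=0$ when $j>|y|$.

A trace of a concatenation is a concatenation of independent traces. Also, if the steps are paused at a stopping time, then the rest of the output is an independent trace of the unconsumed input.

The \emph{pattern} of a trace is the sequence of outcomes of the $q'$-coins and $p$-coins. It is independent of $x$ and of the inserted signs. Let $P_i$ be the length of the trace just after the step that consumes $x_i$, with $P_0=0$. If $x_i$ is kept, it lands at position $P_i$. The increments of $P$ are i.i.d., with mean $\alpha$ and geometric tails, so Bernstein's inequality gives
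\begin{equation}\label{eq:drift}
\Pr\big[\,|P_{i+h}-P_i-\alpha h|>t\,\big]\le 2\exp\big(-\Omega(\min\{t^2/h,\,t\})\big).
\end{equation}
Until the last paragraph of Section~\ref{sec:final}, running times omit a factor polynomial in the largest number of steps behind any trace that is read or simulated.

We use two published inequalities.

\begin{theorem}[Hanson--Wright; {\cite[Theorem 1.1]{RV13}}]\label{thm:hw}
If $\xi$ is a vector of independent uniform signs and $B$ is a real square matrix, then for $t>0$,
\[
\Pr\big[\,|\xi^{\top}B\xi-\tr B|>t\,\big]\le 2\exp\big(-\Omega(\min\{t^2/\|B\|_F^2,\ t/\|B\|\})\big),
\]
where $\|B\|_F$ and $\|B\|$ are the Frobenius and operator norms.
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.1]{BEK99}}]\label{thm:bek}
If $F$ is analytic in the open unit disk, $|F(0)|=1$ and $|F(z)|\le 1/(1-|z|)$, then $\sup_{1-\theta\le z<1}|F(z)|\ge\exp(-O(1/\theta))$ for all $\theta\in(0,1]$.
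\end{theorem}

\section{The clustering test}\label{sec:cluster}

Let $d=\lceil n^{2/3}\rceil$. Algorithm $\Acl(n,y,y')$ computes
\[
S=\sum_{|i-j|\le d}y_i\,y'_j .
\]
It answers ``same'' if $S\ge p^2n/4$ and ``different'' otherwise.

\begin{theorem}\label{thm:cluster}
There is a constant $c_0>0$ such that for all large $n$, each of the following fails with probability at most $\eta_n:=\exp(-c_0n^{1/3})$.
\begin{enumerate}
\item On two independent traces of one uniform string in $\pmo^n$, $\Acl$ answers ``same.''
\item On traces of two independent uniform strings in $\pmo^n$, $\Acl$ answers ``different.''
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:drift}, a union bound and Hoeffding's inequality, the following holds with probability $1-\exp(-\Omega(n^{1/3}))$. Both patterns have $|P_i-\alpha i|\le d/2$ for all $i\le n$, and at least $p^2n/2$ indices $i$ are kept in both. Fix such patterns.

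Let $\xi$ list all source bits and inserted signs; these are independent and uniform. Then $S=\xi^\top B\xi$, where $B_{ab}=1$ if $\xi_a$ appears in $y$ and $\xi_b$ appears in $y'$ at positions at most $d$ apart, and $B_{ab}=0$ otherwise. Each row and column of $B$ has at most $2d+1$ ones, and at most $|y|=O(n)$ rows are nonzero. Hence $\|B\|\le 2d+1$ and $\|B\|_F^2=O(nd)$. By Theorem~\ref{thm:hw},
\[
\Pr\big[\,|S-\tr B|>p^2n/5\,\big]\le 2\exp(-\Omega(n/d))=\exp(-\Omega(n^{1/3})).
\]
In case 1, each bit kept in both traces contributes a diagonal one, so $\tr B\ge p^2n/2$. In case 2 the traces share no coordinate of $\xi$, so $\tr B=0$. In both cases the answer is correct when $|S-\tr B|\le p^2n/5$.
\end{proof}

\section{Reconstructing all but an arbitrarily small fraction of strings}\label{sec:single}

\begin{theorem}\label{thm:single}
For $\tau,\delta\in(0,1/2]$, there is an algorithm $\Asi$ that uses $\exp(O(\log^{1/3}(n/\tau)))\cdot\log(1/\delta)$ traces of $x\in\pmo^n$ and time $\poly(n/\tau,\log(1/\delta))$. For all but a $\tau$ fraction of strings $x$, it outputs $x$ with probability at least $1-\delta$.
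\end{theorem}

\subsection{Aligning a trace with a known prefix}

We first use the clustering test, at a constant length, to narrow down the source of a short trace.

\begin{lemma}\label{lem:list}
For every sufficiently large constant $b$ there are lists $L(v)\subseteq\pmo^b$, one for each finite string $v$, with these properties. Only finitely many lists are nonempty, every list has size at most $b^{-3}2^b$, and $\Pr[u\in L(v)]\ge0.9$ when $u\in\pmo^b$ is uniform and $v\sim\calC(u)$.
\end{lemma}

\begin{proof}
Put $u$ in $L(v)$ if $\Acl(b,v,v')$ answers ``same'' with probability at least $1/2$ over $v'\sim\calC(u)$. For $u$ uniform and $v\sim\calC(u)$, the two cases of Theorem~\ref{thm:cluster} give $\Pr[u\notin L(v)]\le2\eta_b$ and $\E|L(v)|\le2\eta_b2^b$. Now empty each list with $|L(v)|>b^{-3}2^b$ or $|v|>20\alpha b$. By Markov's inequality we still have $\Pr[u\notin L(v)]\le 2\eta_b+2b^3\eta_b+1/20\le0.1$.
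\end{proof}

Fix such a $b$ with $4e(2\alpha b+1)\le b^{3/2}$. The lists form a finite table, which is built into the algorithm. Set
\[
r=\lceil C\log(n/\tau)\rceil,\qquad m=rb,\qquad N=m+n,\qquad D=Km^{2/3},\qquad \Delta=\lceil4D/\alpha\rceil .
\]
The constant $K\ge1$ is fixed in Section~\ref{sec:decode}, and until then implied constants do not depend on it. The constant $C$ is chosen last and large, so $m$ exceeds any constant we need. In particular $\alpha b\le D\le m$ and $\Delta\le m$.

Let $X\in\pmo^N$ and $m\le k<N$. Cut $X_{k-m+1}\cdots X_k$ into consecutive chunks $u_1,\dots,u_r$ of length $b$. Call a position $j$ in a trace $y$ a \emph{match} if there are cut points $0\le j_0\le\dots\le j_r=j$ such that
\begin{enumerate}
\item[(i)] $|j-j_i-\alpha b(r-i)|\le D$ for all $i$, and
\item[(ii)] $u_i\in L(y_{j_{i-1}+1}\cdots y_{j_i})$ for at least $r/2$ indices $i\in\{1,\dots,r\}$.
\end{enumerate}
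Let $J$ be the first match, with $J=\infty$ if there is none. Whether $j$ is a match depends only on $X_1\cdots X_k$ and $y_1\cdots y_j$. By (i) all cut points lie in $[j-2\alpha m,j]$, so for each $j$ the number of choices for them is at most
\begin{equation}\label{eq:count}
\binom{\lfloor2\alpha m\rfloor+r}{r}\le\big(e(2\alpha b+1)\big)^r\le 4^{-r}b^{3r/2}.
\end{equation}

\begin{lemma}\label{lem:align}
There is a constant $c_1>0$ such that all but a $\tau/8$ fraction of strings $X\in\pmo^N$ satisfy, for every $m\le k<N$,
\[
\Pr_{y\sim\calC(X)}\big[P_{k-\Delta}<J\le P_k\big]\ge1-\exp(-c_1K^2m^{1/3}).
\]
We call such strings \emph{typical}.
\end{lemma}

\begin{proof}
Let $X$ be uniform and fix $k$. Let $G$ be the event that $|P_k-P_{k-h}-\alpha h|\le D$ for all $h\le m$. It depends only on the pattern, and by \eqref{eq:drift} it fails with probability at most $2m\exp(-\Omega(K^2m^{1/3}))$. Let $t_i=P_{k-(r-i)b}$ be the true cut points. Under $G$ they satisfy (i) for $j=P_k$.

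\emph{Stopping late.} Let $H_1$ be the event that the true cut points violate (ii). They cut out independent traces of the independent uniform chunks $u_i$. So Lemma~\ref{lem:list} and Hoeffding's inequality give $\Pr[H_1]\le e^{-r/4}$.

\emph{Stopping early.} Let $H_2$ be the event that $G$ holds and some $j\le P_{k-\Delta}$ is a match. Fix a pattern in $G$, a position $j\le P_{k-\Delta}$, and cut points satisfying (i). Under $G$ we have $P_{k-\Delta}\le P_k-3D$, so for $i\ge1$,
\[
j_i\ \le\ P_k-\alpha b(r-i)-2D\ \le\ P_k-\alpha b(r-i+1)-D\ \le\ t_{i-1}.
\]
Thus the $i$-th piece of $y$ is determined by the inserted signs and the source bits before $u_i$. Reveal the inserted signs and then the source from left to right. Whatever has happened earlier, $u_i$ lies in the list of its piece with probability at most $b^{-3}$. So (ii) has probability at most $2^rb^{-3r/2}$. Summing over the cut points by \eqref{eq:count} and over $j\le P_k$, we get $\Pr[H_2]\le2^{-r}\,\E[P_k]\le\alpha N2^{-r}$.

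By Markov's inequality and a union bound over $k$, all but an $n(1+\alpha N)e^{-r/8}\le\tau/8$ fraction of strings $X$ have $\Pr[H_1\cup H_2\mid X]\le e^{-r/8}$ for every $k$. If $G$ holds and neither $H_1$ nor $H_2$ does, then $P_{k-\Delta}<J\le P_k$. The lemma follows because $r=m/b$ and $m$ is large.
\end{proof}

\subsection{Detecting the next bit}

Fix $k$, and let $M=\lfloor\alpha m/2\rfloor$. For any string $Y$ that begins with $X_1\cdots X_k$, define
\[
\mu_t(Y)=\E_{y\sim\calC(Y)}\big[\,y_{J+t}\cdot\mathbf 1\{J\le P_k\}\,\big],\qquad \mu(Y)=(\mu_1(Y),\dots,\mu_M(Y)).
\]

\begin{lemma}\label{lem:gap}
There is a constant $c_2>0$ such that if $X$ is typical and $Y$ first differs from $X$ in bit $k+1$, then $\|\mu(X)-\mu(Y)\|_\infty\ge g:=\exp(-c_2Km^{1/3})$.
\end{lemma}

\begin{proof}
For $0<w<1$ let $z=\E[w^{P_1}]$ and $\kappa=\E[w^{P_1}\mathbf 1\{\text{the first bit is kept}\}]\ge p(1-q')w$. Inserted signs have mean zero and a kept bit lands at $P_i$. So a trace $y$ of any fixed string $a$ satisfies
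\begin{equation}\label{eq:gf}
\sum_{t\ge1}\E[y_t]\,w^t=\kappa\sum_{i\ge1}a_iz^{i-1},
\end{equation}
where bits past the end of a string count as $0$.

For $i\le k$, let $\nu_i$ be the probability that $J\le P_k$ and exactly $i$ source bits have been consumed when $y_J$ is written. This event is decided at the step that writes $y_J$, and it involves only the first $k$ source bits. So $\nu_i$ is the same for $X$ and $Y$, and on this event $y_{J+1}y_{J+2}\cdots$ is an independent trace of the bits after the $i$-th. Apply \eqref{eq:gf} to these bits and subtract:
\begin{equation}\label{eq:factor}
\sum_{t\ge1}\big(\mu_t(X)-\mu_t(Y)\big)w^t=2\kappa\,\Big(\sum_{i\le k}\nu_iz^{k-i}\Big)f(z),\qquad
f(z)=\sum_{h\ge0}\frac{X_{k+1+h}-Y_{k+1+h}}{2}\,z^h .
\end{equation}
The polynomial $f$ has coefficients in $[-1,1]$ and $|f(0)|=1$. Let $\theta=m^{-1/3}$. Theorem~\ref{thm:bek}, applied to $F(z)=f((1-\theta)z)$, gives a point $z\in[1-2\theta,1-\theta]$ with $|f(z)|\ge\exp(-O(m^{1/3}))$. The map $w\mapsto\E[w^{P_1}]$ has value $1$ and derivative $\alpha>0$ at $w=1$, so this $z$ arises from some $w=1-\Theta(\theta)$.

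Every term $\nu_iz^{k-i}$ is nonnegative, and $\sum_{i\ge k-\Delta}\nu_i\ge1/2$ by Lemma~\ref{lem:align}. So the middle factor in \eqref{eq:factor} is at least $\frac12(1-2\theta)^\Delta$, and \eqref{eq:factor} has absolute value at least $\exp(-O(Km^{1/3}))$. The terms with $t>M$ contribute at most $2w^M/(1-w)=\exp(-\Omega(m^{2/3}))$. Hence one of the first $M$ terms has absolute value at least $\exp(-O(Km^{1/3}))$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:single}}\label{sec:decode}

Set $K=\max\{1,2c_2/c_1\}$, so that the failure probability in Lemma~\ref{lem:align} is at most $g^2\le g/10$. Algorithm $\Asi$ repeats the procedure of Figure~\ref{fig:single} independently $O(\log(1/\delta))$ times and returns the most frequent output.

\begin{figure}[ht]
\begin{framed}
\noindent{\bf Input:} $R=\lceil m^2/g^2\rceil$ traces of $x\in\pmo^n$.\quad {\bf Output:} A string in $\pmo^n$.
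\begin{enumerate}
\item Draw $m$ uniform bits, and let $X$ be these bits followed by $x$. Prepend an independent simulated trace of the new bits to each input, obtaining $R$ traces of $X$.
\item For $k=m,\dots,N-1$, using the $k$ bits found so far:
\begin{enumerate}
\item Let $\hat\mu$ be the average of $(y_{J+1},\dots,y_{J+M})$ over the $R$ traces, using $0$ when $J=\infty$.
\item For each string $Y$ of length $\min\{k+m,N\}$ that extends the $k$ bits, compute an empirical estimate $\hat\mu(Y)$ of $\mu(Y)$ from $R$ simulated traces of $Y$.
\item Take bit $k+1$ from a string $Y$ that minimizes $\|\hat\mu-\hat\mu(Y)\|_\infty$.
\end{enumerate}
\item Output the last $n$ bits.
\end{enumerate}
\end{framed}
\caption{One run of $\Asi$.}\label{fig:single}
\end{figure}

Suppose that $X$ is typical, and consider the at most $nM(2^m+1)$ averages computed from its true prefixes. By Hoeffding's inequality, each is more than $g/10$ from its mean with probability at most $2e^{-m^2/200}$. So with probability at least $1-\tau/8$ none of them is. We show that every bit is then found correctly.

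The mean of $\hat\mu$ is within $\Pr[J>P_k]\le g/10$ of $\mu(X)$, so $\|\hat\mu-\mu(X)\|_\infty\le g/5$. By Lemma~\ref{lem:gap}, every $Y$ with the wrong bit $k+1$ has $\|\hat\mu-\hat\mu(Y)\|_\infty\ge0.7g$. Now let $Y$ be the candidate that is a prefix of $X$. Either $Y=X$, or a trace of $Y$ is the first $P_{k+m}$ symbols of a trace of $X$. In the latter case \eqref{eq:drift} gives
\[
\|\mu(X)-\mu(Y)\|_\infty\le\Pr[P_{k+m}-P_k<M]\le g/10 .
\]
So this $Y$ has $\|\hat\mu-\hat\mu(Y)\|_\infty\le0.4g$, and Step~2(c) picks the right bit.

If $x$ is uniform then so is $X$, and a run fails with probability at most $\tau/4$. By Markov's inequality, all but a $\tau$ fraction of strings $x$ have failure probability at most $1/4$. For these strings the vote errs with probability at most $\delta$. A run uses $R=\exp(O(\log^{1/3}(n/\tau)))$ traces. Trying all candidates and all cut points takes time $\poly(n)\,2^{O(m)}=\poly(n/\tau)$. \qed

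\section{Putting the pieces together: Proof of Theorem~\ref{thm:main}}\label{sec:final}

Let $Q$ be the number of traces that $\Asi$ uses with $\tau=\dhard/(2s)$ and $\delta=\dfail/(4s)$, and let
\[
T=\Big\lceil \frac{2sQ}{\eps}+\frac{2\big(s+\log(4/\dfail)\big)}{\eps^2}\Big\rceil .
\]
Algorithm $A$ is shown in Figure~\ref{fig:main}.

\begin{figure}[ht]
\begin{framed}
\noindent{\bf Input:} $T$ draws from $\calC(\calD)$.\quad {\bf Output:} A distribution over $\pmo^n$.
\begin{enumerate}
\item Take the traces in order. Add each to the first cluster whose first member $\Acl$ declares the same as it, or start a new cluster if there is none. If $s=1$, simply form one cluster.
\item For each cluster with at least $Q$ traces, run $\Asi$ on the first $Q$ and label all members with its output. Label all other traces $1^n$.
\item Output the empirical distribution of the $T$ labels.
\end{enumerate}
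\end{framed}
\caption{The main algorithm $A$.}\label{fig:main}
\end{figure}

\begin{proof}
For $c\le c_0/20$ we have $Q=\exp(O(n^{1/9}))$ and $T\le\exp(3cn^{1/3}+O(n^{1/9}))$. So there is an $n_0$, independent of $c$, such that for $n\ge n_0$ Theorem~\ref{thm:cluster} applies and
\[
s^2\sqrt{\eta_n}\le\dhard/2,\qquad T^2\sqrt{\eta_n}\le\dfail/4 .
\]
Take $c$ small enough that $n<n_0$ forces $s=1$. When $s=1$ no tests are run, and the statements about them below are not needed.

Let $e_{ij}$ be the probability that $\Acl$ errs on independent traces of $x^i$ and $x^j$, where the right answer is ``same'' exactly when $i=j$. Call the support \emph{good} if no $x^i$ is one of the exceptional strings of Theorem~\ref{thm:single} and every $e_{ij}\le\sqrt{\eta_n}$. For a uniformly random support, $\E[e_{ij}]\le\eta_n$ by Theorem~\ref{thm:cluster}. So the support fails to be good with probability at most $s\tau+s^2\sqrt{\eta_n}\le\dhard$. Goodness does not depend on $\calD$.

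Fix a good support and a distribution $\calD$ on it, and let $i_1,\dots,i_T$ be the indices of the sources of the traces. Each of the following fails with probability at most $\dfail/4$.
\begin{enumerate}
\item[(a)] $\Acl$ is right on every pair of traces. This is a union bound over fewer than $T^2$ pairs.
\item[(b)] For each index $i$ that occurs at least $Q$ times, $\Asi$ outputs $x^i$ on the first $Q$ traces with that index. Given the indices, these are independent traces of $x^i$, so the failure probability is at most $s\delta$.
\item[(c)] The empirical distribution of the indices is within $\eps/2$ of their true distribution. By Hoeffding's inequality applied to each subset of $\{1,\dots,s\}$, the failure probability is at most $2^se^{-T\eps^2/2}$.
\end{enumerate}
Under (a), the clusters group the traces by index. Under (b) as well, all but at most $sQ\le\eps T/2$ traces are labeled with their own source. With (c), the output is then within $\eps$ of $\calD$.

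Since $\exp(O(\log^{1/3}s))\le\poly(s)$, the number $T$ of traces obeys the stated bound, and so does the running time under the convention of Section~\ref{sec:prelim}. It remains to remove that convention. The algorithm reads or simulates polynomially many traces, and the number of steps behind each is a sum of polynomially many i.i.d.\ geometric variables. By Bernstein's inequality, all these numbers are at most $\poly(n,s,1/\eps,1/\dhard,\log(1/\dfail))$ except with probability $\dfail/4$. We halt $A$ if it exceeds the resulting time bound. The total failure probability is at most $\dfail$.
\end{proof}

\end{document}
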